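\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Wiener}{Wiener's criterion for the heat equation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{openprob}[thm]{Open problem}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\uP}{\overline{H}}
\newcommand{\lP}{\underline{H}}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Barriers, grids and the nonexistence of a Wiener criterion\\
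for the normalized $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We ask whether the regular boundary points for
\[
 \partial_t u=|\nabla u|^{q-p}\Delta_p u \quad\text{in }\R^{n+1},\qquad 1<p,q<\infty,
\]
can be recognized by the divergence of a Wiener series. We show that this is
impossible whenever $n\ge2$ and $q\ne p$, and in particular for the normalized
$p$-parabolic equation ($q=2\ne p$). The terms of the series may be arbitrary
set functions, subject only to two localization conditions which hold in the
classical criteria. Moreover, the union of two thin sets need not be thin, and
every soda can domain is regular after a suitable thin set has been removed.
The proofs use power type barriers with periodic correctors.

\medskip
\noindent\emph{Key words and phrases}: barrier, boundary regularity,
homogenization, normalized $p$-parabolic equation, Perron method, soda can
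domain, thin set, Wiener criterion.}

\section{Wiener tests}\label{sect-intro}

The regular boundary points for the heat equation were determined by
Lanconelli~\cite{Lanc} (necessity, 1973) and Evans--Gariepy~\cite{EG}
(sufficiency, 1982).

\begin{Wiener}
Let $\Theta\subset\R^{n+1}$ be a bounded open set with $(0,0)\in\partial\Theta$,
and let $\Gamma_k$ be the closure of
\[
 \{(x,t): t<0 \text{ and } 2^k\le(-4\pi t)^{-n/2}e^{|x|^2/4t}\le2^{k+1}\}.
\]
Then $(0,0)$ is regular if and only if
\begin{equation}\label{eq-EG}
 \sum_{k=1}^\infty 2^k\capp(\Gamma_k\setminus\Theta)=\infty .
\end{equation}
\end{Wiener}

Here $\capp$ is the thermal capacity, and regularity means that Perron
solutions take their continuous boundary values at the point, see
Definition~\ref{def-reg}.

Landis~\cite{Landis} gave another criterion, with potentials in place of
capacities. For $p$-harmonic functions the Wiener criterion is due to
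Maz'ya~\cite{Mazya} and Kilpel\"ainen--Mal\'y~\cite{KM}. Recently,
Jung--Kim--Lee~\cite{JKL} obtained Wiener type criteria for linear equations
with Gaussian bounds, Garofalo~\cite{Gar} for Kolmogorov equations, and
Avelin--Parviainen~\cite{AP} for the $p$-parabolic equation
$\partial_tu=\Delta_pu$.

We look for such a criterion for the equation
\begin{equation}\label{eq-main}
 \partial_t u=Lu:=|\nabla u|^{q-p}\Delta_pu
 =|\nabla u|^{q-2}\biggl(\Delta u+(p-2)
 \frac{\nabla u\cdot D^2u\,\nabla u}{|\nabla u|^2}\biggr),
\end{equation}
where $1<p,q<\infty$. For $q=p$ this is the $p$-parabolic equation. For $q=2$
it is the \emph{normalized $p$-parabolic equation}, which governs tug-of-war
games with noise, see Manfredi--Parviainen--Rossi~\cite{MPR}.

For $q=2$, Banerjee--Garofalo~\cite{BG} developed the Perron method and related
regularity in cylinders to regularity for $p$-harmonic functions, while
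Bj\"orn--Bj\"orn--Parviainen~\cite{BBP} proved a barrier characterization, a tusk
condition and a Petrovski\u\i\ criterion. For general $q$,
Kurkinen~\cite{Kur} characterized regularity by barrier families, as
Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite{BBGP} had done for $q=p$. So much of
the classical theory survives. As far as we know, it has remained open whether
the Wiener criterion does. We show that it does not, in a strong sense.

Let $Q=B(0,1)\times(-1,0)$. An \emph{obstacle} is a relatively closed set
$E\subset Q$ such that $(0,0)\in\partial(Q\setminus E)$. It is \emph{thin} if
$(0,0)$ is irregular for \eqref{eq-main} with respect to $Q\setminus E$. For
$0<\delta<\frac13$ we consider the Petrovski\u\i\ type tips
\[
 P_\delta=\{(x,t):-\delta<t<0\text{ and }|x|^q<-t\log|{\log(-t)}|\}.
\]

\begin{definition}\label{def-test}
A \emph{Wiener test} is a sequence of functions $\gamma_k$, $k=1,2,\dots$, from
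the obstacles to $[0,\infty)$, which for some $C_0\ge1$ has the following
properties.
\begin{enumerate}
\item For each $\delta>0$ and all sufficiently large $k$, the number
$\gamma_k(E)$ depends only on $E\cap\{t>-\delta\}$.
\item For each $k$ and $\eps>0$ there is $\delta>0$ such that
$\gamma_k(E)\le C_0\gamma_k(F)+\eps$ whenever $F\subset E$ and
$E\setminus F\subset P_\delta$.
\end{enumerate}
The test \emph{characterizes regularity} if an obstacle $E$ is thin precisely when
$\sum_k\gamma_k(E)<\infty$.
\end{definition}

Thus the late terms do not see the large scales, and no single term depends
much on the very small ones. Neither monotonicity nor subadditivity is required.
The terms in \eqref{eq-EG} form a Wiener test for $q=2$, since
$\Gamma_k\cap P_\delta=\varnothing$ for small $\delta$. So does every sequence of
functions of $E\cap\Gamma_k$, such as nonlinear potentials of these sets. One
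may replace $\Gamma_k$ by any annuli or time slabs that approach the origin
without reaching it, however long and overlapping. Weighted powers of
capacities of $E$ in shrinking cylinders are also covered, if the capacity is
monotone and subadditive and tends to zero on $P_\delta$.

The following is our main result.

\begin{thm}\label{thm-main}
Assume that $n\ge2$ and $q\ne p$, and let $\{\gamma_k\}_{k=1}^\infty$ be a Wiener
test. Then there are thin obstacles $E'$ and $E''$ such that the obstacle
$E=E'\cup E''$ is not thin, while
\begin{equation}\label{eq-sums}
 \sum_{k=1}^\infty\gamma_k(E)
 \le C_0\sum_{k=1}^\infty\bigl(\gamma_k(E')+\gamma_k(E'')\bigr)+1 .
\end{equation}
Consequently, no Wiener test characterizes regularity for \eqref{eq-main}.
\end{thm}

Applied with $\gamma_k\equiv0$, the theorem provides two thin obstacles whose
union is not thin. Hence the localization conditions can be dropped for series
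built from a subadditive capacity.

\begin{cor}\label{cor-subadd}
Assume that $n\ge2$ and $q\ne p$. There are no set functions $\gamma_k\ge0$
satisfying $\gamma_k(E'\cup E'')\le C(\gamma_k(E')+\gamma_k(E''))$, with $C$
independent of $k$, such that an obstacle $E$ is thin if and only if
$\sum_k\gamma_k(E)<\infty$.
\end{cor}

The assumptions on $n$ and $q$ say exactly that \eqref{eq-main} is not a multiple
of the $q$-parabolic equation. For the heat equation both conclusions are false, by
\eqref{eq-EG}. They are also false for the stationary problem, whose solutions
are $p$-harmonic for all $q$. See Table~\ref{table}. Note that
characterizations of other kinds, such as those by barriers, are not excluded.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Equation ($n\ge2$) & Wiener criterion & Reference\\ \hline\hline
$\Delta_pu=0$ & yes & \cite{KM}, \cite{Mazya}\\ \hline
\eqref{eq-main} with $q=p=2$ & yes & \cite{EG}, \cite{Lanc}, \cite{Landis}\\ \hline
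\eqref{eq-main} with $q=p\ne2$ & see the reference & \cite{AP}\\ \hline
\eqref{eq-main} with $q\ne p$ & none exists & Theorem~\ref{thm-main}\\ \hline
\end{tabular}
\caption{Wiener criteria for \eqref{eq-main} and its stationary version.}
\label{table}
\end{table}

Our next result is related to the study by Bj\"orn--Bj\"orn~\cite{BB} of the \emph{soda can
domains}
\[
 \Theta_{l,\theta}=\{(x,t):0<-t<\theta|x|^l<\theta\}
\]
for $q=p$, which was continued by Avelin--Parviainen~\cite{APsoda}. For the heat
equation with $n\ge3$ and $l<2$, the cusp missing from $\Theta_{l,\theta}$ is too
sharp to make the origin regular \cite[Proposition~1.5]{BB}, and by \eqref{eq-EG}
removing another thin set does not help. For $q\ne p$, any cusp can be completed
in this way.

\begin{thm}\label{thm-soda}
Assume that $n\ge2$ and $q\ne p$. Let $\Theta\subset Q$ be open, and assume that
$(0,0)$ belongs both to $\partial\Theta$ and to the closure of the interior of
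$Q\setminus\Theta$. Then there is a thin obstacle $K$ such that $(0,0)$ is regular
with respect to $\Theta\setminus K$. In particular, this holds for
$\Theta=\Theta_{l,\theta}$ with any $l>0$ and $0<\theta\le1$.
\end{thm}

We compare
with the explicit family $A|x|^{q/(q-1)}+\Lambda A^{q-1}t$, tune the steepness $A$
to the obstacle, and pass between sizes by scaling, using versions of
\cite[Lemmas~3.6 and~6.1]{BB}. The new point is that for $q\ne p$ there are
obstacles, here called \emph{grids}, which hardly affect a constant, but lift these
power type barriers at any prescribed rate. A grid therefore produces
almost no heat, but it conducts the heat from any other obstacle, however
small or distant. This couples scales that are arbitrarily far apart.

Grids rely on periodic data for which the solution tends to a constant
different from the mean value. For $p$-harmonic functions in a half-plane this
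phenomenon was discovered by Wolff~\cite{Wolff}. Llorente--Manfredi--Wu~\cite{LMW}
amplified it by lacunary constructions to show that $p$-harmonic measure is not
subadditive on null sets. Section~\ref{sect-mean} is a parabolic version of their
idea. We also use two standard devices from homogenization, namely the
averaging of oscillating initial data (cf.\ Alvarez--Bardi~\cite{AB}) and the
perturbed test functions of Evans~\cite{Evans}. Effective equations which are
discontinuous at zero gradient occur in other problems too, see
Cesaroni--Dirr--Novaga~\cite{CDN}.

The following questions are left unanswered.

\begin{openprob}
Let $n\ge2$ and $q\ne p$.
\begin{enumerate}
\item Is there a Wiener test that characterizes regularity for the obstacles whose
time sections decrease with time, as they do for soda cans?
\item If constants are the only bounded solutions outside a compact set in
$\R^{n+1}$, is that set locally removable for bounded solutions?
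\end{enumerate}
\end{openprob}

Sections~\ref{sect-prelim} and~\ref{sect-reg} contain the background on viscosity
solutions and boundary regularity. The nonlinear mean value is studied in
Section~\ref{sect-mean} and the grids are built in Section~\ref{sect-grid}.
Theorems~\ref{thm-main} and~\ref{thm-soda} are proved in Section~\ref{sect-pf}.
The last section interprets the construction as a game.

\section{Preliminaries}\label{sect-prelim}

\emph{In the rest of the paper, $1<p,q<\infty$, $q'=q/(q-1)$, and
$\Theta\subset\R^{n+1}$ is bounded and open.}

\medskip

We write $Lu=a(\nabla u):D^2u$, where
\[
 a(\xi)=|\xi|^{q-2}\biggl(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\biggr)
\]
is smooth and positive definite for $\xi\ne0$. Solutions are understood in the
viscosity sense of Ohnuma--Sato~\cite{OS}. Call $\omega\in C^2([0,\infty))$
\emph{admissible} if $\omega(0)=\omega'(0)=\omega''(0)=0$, $\omega''>0$ on
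$(0,\infty)$ and $L(\omega(|x|))\to0$ as $x\to0$.

\begin{definition}\label{def-visc}
A lower semicontinuous real-valued function $u$ is a \emph{supersolution} if
the following hold whenever $\varphi\in C^2$ touches $u$ from below at $(x_0,t_0)$.
\begin{enumerate}
\item If $\nabla\varphi(x_0,t_0)\ne0$, then $\partial_t\varphi\ge L\varphi$ at
$(x_0,t_0)$.
\item If $\varphi(x,t)=\psi(t)-\omega(|x-x_0|)$ with $\omega$ admissible, then
$\psi'(t_0)\ge0$.
\end{enumerate}
If $-u$ is a supersolution, then $u$ is a \emph{subsolution}. A \emph{solution}
is both.
\end{definition}

In particular, a $C^1$ function $u$ is a supersolution if it is $C^2$ with
$\partial_tu\ge Lu$ where $\nabla u\ne0$, and $\partial_tu\ge0$ where $\nabla u=0$.
Let $\BUC$ be the space of bounded uniformly continuous functions on $\R^n$, with
the supremum norm $\|\cdot\|$. We use the following known results.

\begin{thm}\label{thm-known}
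\begin{enumerate}
\item \textup{(Comparison, \cite{OS}, \cite{Kur})} Let $u$ be a supersolution
bounded from below and $v$ a subsolution bounded from above in $\Theta$. If
$\limsup v\le\liminf u$ at each point of $\partial\Theta$, then $v\le u$. If $\Theta$
is a cylinder, it is enough to assume this on the parabolic boundary.
\item \textup{(Cauchy problem, \cite{OS})} Bounded uniformly continuous sub- and
supersolutions in $\R^n\times[0,T]$ which are ordered at $t=0$ stay ordered. Each
$f\in\BUC$ is the initial value of a unique bounded solution
$(x,t)\mapsto S_tf(x)$, and this solution is uniformly continuous.
\item \textup{(Stability, \cite{OS})} Locally uniform limits of solutions are
solutions.
\item \textup{(Imbert--Jin--Silvestre~\cite{IJS})} If $u$ is a solution in
$B(0,1)\times(-1,0]$ with $|u|\le M$, then $|\nabla u(0,0)|\le C(n,p,q,M)$.
\item \textup{(Juutinen--Lindqvist--Manfredi~\cite{JLM})} For the $q$-parabolic
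equation, viscosity solutions and continuous weak solutions are the same.
\end{enumerate}
\end{thm}

By (b), the operators $S_t$ form an order preserving semigroup, commute with
translations and satisfy $\|S_tf-S_tg\|\le\|f-g\|$. A change of variables, as in
\cite[Lemma~3.6]{BB}, gives
\begin{equation}\label{eq-scaling}
 S_t[\lambda f(\cdot/\sigma)+b]
 =\lambda\,(S_{|\lambda|^{q-2}\sigma^{-q}t}f)(\cdot/\sigma)+b
 \quad\text{for }\lambda\ne0,\ \sigma>0,\ b\in\R .
\end{equation}

The next lemma allows supersolutions to jump upwards in time.

\begin{lem}\label{lem-paste}
\textup{(Pasting lemma)} Let $u$ be lower semicontinuous in an open set and a
supersolution for $t\ne T$. Assume that its restriction to $\{t\le T\}$ is
continuous near $\{t=T\}$. Then $u$ is a supersolution.
\end{lem}

\begin{proof}
Let $\varphi$ touch $u$ from below at $(x_0,T)$. We may assume that the touching is
strict. For small $\eta>0$, the function $u-\varphi+\eta/(T-t)$ has local minimum
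points in $\{t<T\}$, which tend to $(x_0,T)$ as $\eta\to0$. At these points
$\partial_t\varphi\ge L\varphi$, where in case (b) of Definition~\ref{def-visc} we read
$L\varphi=0$ if $x=x_0$. Now let $\eta\to0$.
\end{proof}

Our basic barriers are the following versions of those in \cite[Lemma~6.1]{BB}.

\begin{lem}\label{lem-power}
Let $\Lambda=(q')^{q-1}\bigl(n-1+\frac{p-1}{q-1}\bigr)$. For $A\ge0$,
\[
 v_A(x,t):=A|x|^{q'}+\Lambda A^{q-1}t
\]
is a supersolution in $\R^{n+1}$. If $f\in\BUC$ and $\pm f\le b+A|x-z|^{q'}$, then
$\pm S_tf\le b+v_A(x-z,t)$.
\end{lem}

\begin{proof}
For $x\ne0$ and $A>0$ we have $L(A|x|^{q'})=\Lambda A^{q-1}$, and at $x=0$ we have
$\partial_tv_A\ge0$. The last claim follows by comparison in large cylinders.
\end{proof}

\begin{lem}\label{lem-local}
Let $f_j\in\BUC$ be uniformly bounded and have a common modulus of continuity. If
$f_j\to f$ locally uniformly, then $S_tf_j(x)\to S_tf(x)$ for all $x$ and $t$.
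\end{lem}

\begin{proof}
For each $\eta>0$ there is $A$ such that $|f_j(x)-f_j(z)|\le\eta+A|x-z|^{q'}$ for all
$x$, $z$ and $j$. Hence $\|S_tf_j-f_j\|\le\eta+\Lambda A^{q-1}t$. Since $S_t$ is a
contraction commuting with translations, the solutions $S_tf_j$ are
equicontinuous in $(x,t)$. Every locally uniform limit of them equals $S_tf$, by
Theorem~\ref{thm-known}(b) and~(c).
\end{proof}

\section{Boundary regularity}\label{sect-reg}

For $f\in C(\partial\Theta)$, let $\mathcal U_f$ consist of the supersolutions $u$ in
$\Theta$ which are bounded from below and satisfy $\liminf u\ge f$ at each point of
$\partial\Theta$. The \emph{Perron solutions} are $\uP f=\inf_{u\in\mathcal U_f}u$ and
$\lP f=-\uP(-f)$. By comparison, $\lP f\le\uP f$.

\begin{definition}\label{def-reg}
A point $\xi_0\in\partial\Theta$ is \emph{regular} with respect to $\Theta$ if
$\uP f(\xi)\to f(\xi_0)$ as $\Theta\ni\xi\to\xi_0$, for every
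$f\in C(\partial\Theta)$.
\end{definition}

We need one sufficient condition for regularity and one for irregularity. The
first is a variant of the barrier family criterion in \cite{BBGP}.

\begin{lem}\label{lem-reg}
Let $\Theta\subset Q$ and $(0,0)\in\partial\Theta$. Assume that for $j=1,2,\dots$ there
is a supersolution $w_j\ge0$ in $\Theta$ such that
\[
 w_j\ge j-1\ \text{ outside } B(0,1/j)\times(-1/j,0)
 \quad\text{and}\quad \limsup_{\Theta\ni\xi\to(0,0)}w_j(\xi)\le\frac1j .
\]
Then $(0,0)$ is regular.
\end{lem}

\begin{proof}
Let $f\in C(\partial\Theta)$, where we may assume that $f(0,0)=0$, and let $\eta>0$. For
large $j$, the function $w_j+\eta$ belongs both to $\mathcal U_f$ and to
$\mathcal U_{-f}$. Thus $-w_j-\eta\le\lP f\le\uP f\le w_j+\eta$. Let first
$\xi\to(0,0)$, then $j\to\infty$ and finally $\eta\to0$.
\end{proof}

\begin{lem}\label{lem-thin}
Let $E$ be an obstacle and $W\ge0$ a supersolution in $Q$ with $W>\frac12$ on $E$. If
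$W\le\frac14$ along a sequence tending to $(0,0)$, then $E$ is thin.
\end{lem}

\begin{proof}
Let $f(x,t)=\frac12(1-|x|+t)_+$, which vanishes on the parabolic boundary of $Q$. For
$\eta>0$, the function $W-\eta/t$ belongs to $\mathcal U_f$ for the set $Q\setminus E$.
Hence $\uP f\le W$, whereas $f(0,0)=\frac12$.
\end{proof}

\section{The nonlinear mean value}\label{sect-mean}

In this paper \emph{periodic} means continuous and $\Z^n$-periodic, and $\bar g$
denotes the integral of $g$ over $[0,1]^n$.

Let $g$ be periodic. Then $\max S_tg$ is nonincreasing and $\min S_tg$ is
nondecreasing in $t$. Theorem~\ref{thm-known}(d), applied at the scale $t^{1/q}$,
gives $\|\nabla S_tg\|\le Ct^{-1/q}$. Hence there is a number $\mu(g)$, the
\emph{nonlinear mean value} of $g$, such that
\begin{equation}\label{eq-mu}
 \|S_tg-\mu(g)\|\le Ct^{-1/q}\quad\text{for }t>0,
\end{equation}
where $C$ depends only on $n$, $p$, $q$ and a bound for $\|g\|$. The functional $\mu$
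is monotone and translation invariant. Using also \eqref{eq-scaling}, we see that
\begin{equation}\label{eq-mu-prop}
 \mu(S_tg)=\mu(g),\quad |\mu(g)-\mu(h)|\le\|g-h\|,\quad
 \mu(\lambda g+b)=\lambda\mu(g)+b\ \text{ for }\lambda,b\in\R .
\end{equation}

If $g$ depends only on $x_1$, then so does $u=S_tg$, and \eqref{eq-main} becomes the
one-dimensional $q$-parabolic equation
$\partial_tu=\frac{p-1}{q-1}\partial_1(|\partial_1u|^{q-2}\partial_1u)$. By
Theorem~\ref{thm-known}(e), the integral over a period is then conserved. Thus
\begin{equation}\label{eq-1D}
 \mu(g)=\bar g\quad\text{if $g$ depends only on $x_1$.}
\end{equation}

Rapid oscillations in the initial data are replaced by their nonlinear mean value.

\begin{lem}\label{lem-hom}
Let $G(x,y)$ be bounded and uniformly continuous on $\R^n\times\R^n$ and periodic in
$y$. Put $G_\sigma(x)=G(x,x/\sigma)$ and $\psi(x)=\mu(G(x,\cdot))$. Then for each $t>0$,
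\[
 \|S_tG_\sigma-S_t\psi\|\to0\quad\text{as }\sigma\to0 .
\]
\end{lem}

\begin{proof}
Note that $\psi\in\BUC$, by \eqref{eq-mu-prop}. Fix $s>0$, and take any sequences
$\sigma_j\to0$ and $x_j\in\R^n$. The functions
\[
 f_j(y)=G(x_j+\sigma_jy,\,x_j/\sigma_j+y)\quad\text{and}\quad
 g_j(y)=G(x_j,\,x_j/\sigma_j+y)
\]
are uniformly bounded and have a common modulus of continuity. Along a subsequence
they converge locally uniformly to the same limit. Lemma~\ref{lem-local} then gives
$S_sf_j(0)-S_sg_j(0)\to0$. By \eqref{eq-scaling} and \eqref{eq-mu},
\[
 S_sf_j(0)=S_{s\sigma_j^q}G_{\sigma_j}(x_j)\quad\text{and}\quad
 |S_sg_j(0)-\psi(x_j)|\le Cs^{-1/q}.
\]
As the sequences were arbitrary,
$\limsup_{\sigma\to0}\|S_{s\sigma^q}G_\sigma-\psi\|\le Cs^{-1/q}$. Moreover
$\|S_{s\sigma^q}\psi-\psi\|\to0$. Since $S_{t-s\sigma^q}$ is a contraction, we get
$\limsup_{\sigma\to0}\|S_tG_\sigma-S_t\psi\|\le Cs^{-1/q}$. Let $s\to\infty$.
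\end{proof}

The assumptions $n\ge2$ and $q\ne p$ enter the proofs only through the next lemma.

\begin{lem}\label{lem-gap}
If $n\ge2$ and $q\ne p$, then $\mu(g)\ne\bar g$ for some periodic $g$.
\end{lem}

\begin{proof}
Let $\psi(r)=\exp\bigl(-1/((r-\frac18)(\frac14-r))\bigr)$ for $\frac18<r<\frac14$, and
$\psi(r)=0$ otherwise. Let $\phi$ be the smooth periodic function given by
\[
 \phi(x)=\int_0^{|x|}\psi(r)^{1/(q-1)}\,dr\quad\text{for }x\in\bigl[-\tfrac12,\tfrac12\bigr]^n .
\]
Put $f=L\phi$ where $\nabla\phi\ne0$, and $f=0$ elsewhere. In the same cube, with $r=|x|$,
\[
 f=\frac{p-1}{q-1}\psi'(r)+\frac{n-1}{r}\psi(r).
\]
Integration by parts in polar coordinates gives, with some $c_n>0$,
\begin{equation}\label{eq-fbar}
 \bar f=c_n(n-1)\frac{q-p}{q-1}\int_0^\infty\psi(r)r^{n-2}\,dr\ne0 .
\end{equation}

Since $\pm\phi+\|f\|t$ are supersolutions, $|S_t\phi-\phi|\le\|f\|t$. We claim that
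$(S_t\phi-\phi)/t\to f$ a.e.\ as $t\to0$. Fix $x_0$ and $\eta>0$. If
$\nabla\phi(x_0)\ne0$, then for small $\delta>0$,
\[
 w(x,t)=\phi(x)+\delta|x-x_0|^2+(f(x_0)+\eta)t
\]
is a classical supersolution for $x$ in a small ball centred at $x_0$. If $\phi$ is
constant near $x_0$, we instead take $w=\phi(x_0)+v_\delta(x-x_0,t)$ with
$\Lambda\delta^{q-1}=\eta$. In both cases $w\ge\phi+\|f\|t$ on the boundary of the ball
for small $t$. By comparison,
\[
 S_t\phi(x_0)\le\phi(x_0)+(f(x_0)+\eta)t\quad\text{for small }t .
\]
The lower bound is obtained symmetrically. These two cases cover a.e.\ $x_0$, which
proves the claim.

By dominated convergence and \eqref{eq-fbar}, $\overline{S_t\phi}\ne\bar\phi$ for small
$t>0$. But $\mu(S_t\phi)=\mu(\phi)$, so either $g=\phi$ or $g=S_t\phi$ will do.
\end{proof}

Taking lacunary products makes the discrepancy as large as we like.

\begin{prop}\label{prop-g}
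Assume that $n\ge2$ and $q\ne p$. For each $R>0$ there is a smooth periodic $g\ge0$
with $\mu(g)<1/R$ and $\bar g>R$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-gap} and \eqref{eq-mu-prop}, after possibly changing the sign and
adding a constant, there are a periodic $g_0>0$ and $\vartheta<1$ such that
$\mu(g_0)<\vartheta\bar g_0$.

Let $g>0$ be periodic and put $g_N(x)=g_0(x)g(Nx)$ for positive integers $N$. Then
$\bar g_N\to\bar g_0\bar g$ as $N\to\infty$. Lemma~\ref{lem-hom} shows that
$S_1g_N\to S_1[\mu(g)g_0]$ uniformly, and so $\mu(g_N)\to\mu(g)\mu(g_0)$ by
\eqref{eq-mu-prop}. Hence
\[
 \frac{\mu(g_N)}{\bar g_N}\le\vartheta\,\frac{\mu(g)}{\bar g}\quad\text{for large }N .
\]
Iterating, we find a periodic $g>0$ with $\mu(g)/\bar g<1/R^2$. It remains to mollify
$g$ and multiply it by a suitable constant.
\end{proof}

\section{Power type barriers and grids}\label{sect-grid}

A \emph{grid} is a finite union of compact sets, each lying in a hyperplane
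$\R^n\times\{T\}$. In the following result, (a) says that the grid $K$ on its own has a
potential of size at most $\eps$. Part (b) says that together with the set $Z$, which
may be tiny, it has almost the full effect $M$ on a ball whose radius is as large as we
please.

\begin{prop}\label{prop-grid}
Assume that $n\ge2$ and $q\ne p$. Let $M\ge1$, $0<\eps<\frac14$, $z\in\R^n$, $0<r<\rho$
and $t_0<t_1<t_2$ be such that
\begin{equation}\label{eq-hot}
 \Lambda M^{q-1}(4/r)^q(t_2-t_0)\le\eps .
\end{equation}
Put $A=M\rho^{-q'}$ and $Z=\overline{B(z,r)}\times\{t_0\}$. Then there are a grid
$K\subset\overline{B(z,2\rho)}\times(t_1,t_2)$ and functions $W$ and $V$ on $\R^{n+1}$
with the following properties.
\begin{enumerate}
\item $W\ge0$ is a supersolution in $\R^{n+1}$, $W=0$ for $t\le t_1$, $W=\eps$ for
$t\ge t_2$, and $W>\frac12$ on $K$.
\item $V$ is a solution in $\R^{n+1}\setminus(Z\cup K)$, $0\le V\le M$, and
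\[
 V(x,t)\ge M-2\eps-v_A(x-z,t-t_0)\quad\text{for }t\ge t_2 .
\]
\item $V=0$ for $t\le t_0$, and $V(x,t)\le\Lambda A^{q-1}(t-t_0)$ if $t>t_0$ and
$|x-z|\ge3\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $z=0$.

\smallskip
\emph{Step 1. The effect of $Z$.}
Choose a continuous $\kappa$ with $0\le\kappa\le1$, equal to $1$ in $B(0,3r/4)$ and to $0$
outside $B(0,r)$. Let $V_*(\cdot,t)=S_{t-t_0}(M\kappa)$. If $|x_0|\le r/2$, then
$M\kappa(x)\ge M-M(4/r)^{q'}|x-x_0|^{q'}$ for all $x$. Lemma~\ref{lem-power} and
\eqref{eq-hot} give
\begin{equation}\label{eq-seed}
 V_*\ge M-\eps\quad\text{in }\overline{B(0,r/2)}\times[t_0,t_2].
\end{equation}

\emph{Step 2. The parameters.}
Fix $t_1<T<T'<t_2$, and let
\[
 \beta=\frac{M-2\eps}{T'-T},\qquad \eps'=\frac{\eps}{3(T'-T)},\qquad
 \Phi(x)=-A|x|^{q'} .
\]
By Proposition~\ref{prop-g} there is a smooth periodic $g\ge0$ such that
\begin{equation}\label{eq-g}
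 \mu(g)<\eps'\quad\text{and}\quad\eps(\bar g-1)\ge\beta+2+\Lambda A^{q-1}.
\end{equation}
Fix $1<\alpha<\min\{2,q'\}$. For a large integer $N$, put
\[
 \tau=\frac{T'-T}{N},\qquad\sigma=\tau^{1/\alpha},\qquad T_i=T+i\tau,\qquad b_i=\beta i\tau,
 \qquad i=0,\dots,N.
\]
Then $0\le b_i\le b_N=M-2\eps$. As $N\to\infty$,
\begin{equation}\label{eq-limits}
 \frac{\tau}{\sigma}\to0,\qquad\frac{\sigma^2}{\tau}\to0\qquad\text{and}\qquad
 \frac{\tau^{q-1}}{\sigma^q}\to\infty .
\end{equation}
Let $h(x)=\tau\zeta(x)g(x/\sigma)$, where $\zeta$ is a fixed continuous cutoff function with
$0\le\zeta\le1$, equal to $1$ in $B(0,\rho)$ and to $0$ outside $B(0,2\rho)$. We take $N$ so
large that $\tau\|g\|\le\frac12$. In particular, $0\le h\le\frac12$.

Acting on a constant, the increment $h$ contributes only the nonlinear mean value of
$g$. Indeed, by \eqref{eq-scaling}, \eqref{eq-mu}, \eqref{eq-g} and \eqref{eq-limits}, for
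large $N$,
\begin{equation}\label{eq-flat}
 S_\tau h\le\tau\max S_{\tau^{q-1}\sigma^{-q}}g\le\tau\eps' .
\end{equation}

\emph{Step 3. A power type barrier with a corrector.}
Acting on $\Phi$, the same increment contributes the ordinary mean value. More
precisely, we show that the following holds for large $N$. If $0\le i<N$ and $f\in\BUC$
satisfies $V_*(\cdot,T_i)\le f\le M$ and $f\ge b_i+\Phi$, then
\begin{equation}\label{eq-steep}
 S_\tau[f+h(M-f)]\ge b_{i+1}+\Phi+\tau\quad\text{in }\R^n .
\end{equation}

Let $U(\cdot,t)=S_t[f+h(M-f)]$ and $D=\{x:r/2<|x|<\rho\}$. Since $b_i+\Phi\le M-2\eps$,
\begin{equation}\label{eq-initial}
 U(\cdot,0)\ge(1-h)(b_i+\Phi)+hM\ge b_i+\Phi+\eps\tau g(\cdot/\sigma)\quad\text{in }\overline D .
\end{equation}
Moreover,
\begin{equation}\label{eq-lateral}
 U\ge b_i+\Phi+\eps\quad\text{in }(\R^n\setminus D)\times[0,\tau].
\end{equation}
For $|x|\le r/2$ this follows from \eqref{eq-seed}, because
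$U(\cdot,t)\ge V_*(\cdot,T_i+t)$. For $|x|\ge\rho$ it holds because $U\ge0$ and $\Phi\le-M$.

The gradient $\nabla\Phi$ does not vanish in $\overline D$. For $x\in\overline D$ we can
therefore solve the linear problem
\[
 \partial_s\chi=a(\nabla\Phi(x)):D_y^2\chi,\qquad\chi(x,y,0)=g(y),
\]
in the variables $(y,s)$. In terms of the Fourier coefficients of $g$, the solution is
\[
 \chi(x,y,s)=\sum_{k\in\Z^n}\hat g(k)
 \exp\bigl(2\pi\mathrm{i}\,k\cdot y-4\pi^2s\,k\cdot a(\nabla\Phi(x))k\bigr).
\]
It is smooth in all variables, periodic in $y$, and satisfies $0\le\chi\le\|g\|$. Choose
$s_0>0$, independent of $N$, so that $\chi(x,y,s_0)\ge\bar g-1$ for all $x\in\overline D$
and $y\in\R^n$. By \eqref{eq-limits} we have $s_0\sigma^2\le\tau$ for large $N$. Define
\[
 u(x,t)=b_i+\Phi(x)+\eps\tau\chi\Bigl(x,\frac x\sigma,\frac t{\sigma^2}\Bigr)
 -\frac{\tau t}{s_0\sigma^2}
 \quad\text{in }\overline D\times[0,s_0\sigma^2].
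\]
With error terms that are uniform in $x$, $t$, $i$ and $N$,
\[
 \nabla u=\nabla\Phi+O\Bigl(\frac\tau\sigma\Bigr)\quad\text{and}\quad
 D^2u=\frac{\eps\tau}{\sigma^2}D_y^2\chi+O(1).
\]
Thus, for large $N$, we have $\nabla u\ne0$ and
\begin{align*}
 \partial_tu-Lu
 &=\frac{\eps\tau}{\sigma^2}\bigl(a(\nabla\Phi)-a(\nabla u)\bigr):D_y^2\chi+O(1)
   -\frac{\tau}{s_0\sigma^2}\\
 &=\frac{\tau}{\sigma^2}\biggl(O\Bigl(\frac\tau\sigma\Bigr)
   +O\Bigl(\frac{\sigma^2}\tau\Bigr)-\frac1{s_0}\biggr)<0 .
\end{align*}
So $u$ is a classical subsolution. By \eqref{eq-initial} and \eqref{eq-lateral}, $u\le U$
on the parabolic boundary, and hence throughout the cylinder. In particular,
\[
 U(\cdot,s_0\sigma^2)\ge b_i+\Phi+\tau\bigl(\eps(\bar g-1)-1\bigr)
\]
in $D$. By \eqref{eq-lateral} and $\tau\bar g\le1$, this also holds outside $D$. During the
remaining time, at most $\Lambda A^{q-1}\tau$ is lost, by Lemma~\ref{lem-power}. Now
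\eqref{eq-steep} follows from \eqref{eq-g}.

From here on $N$ is fixed, and hence so are $\tau$, $\sigma$ and $h$.

\smallskip
\emph{Step 4. Replacing $h$ by stripes.}
Write $\langle s\rangle=2\dist(s,\Z)$, which is uniformly distributed in $[0,1]$ over a
period. Let $\eta=\tau\min\{\eps',1/(2M)\}$ and
\[
 \kappa^-(x,y)=\min\biggl\{1,\frac{(h(x)-\langle y_1\rangle)_+}{\eta}\biggr\},\qquad
 \kappa^+(x,y)=\min\biggl\{1,\frac{(h(x)+\eta-\langle y_1\rangle)_+}{\eta}\biggr\}.
\]
For $\ell>0$ put $\kappa_\ell^\pm(x)=\kappa^\pm(x,x/\ell)$, and consider the compact set
\[
 Y_\ell=\bigl\{x\in\overline{B(0,2\rho)}:\langle x_1/\ell\rangle\le h(x)\bigr\}.
\]
Then $\kappa_\ell^-=0$ outside $Y_\ell$ and $\kappa_\ell^+=1$ on $Y_\ell$. The mean value of
$\kappa^-(x,\cdot)$ is at least $h(x)-\eta$, and that of $\kappa^+(x,\cdot)$ is at most
$h(x)+\eta$. Both functions depend on $y$ only through $y_1$. We can therefore combine
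Lemma~\ref{lem-hom} with \eqref{eq-1D}. For each $f\in\BUC$ with $0\le f\le M$, and all
sufficiently small $\ell$ (depending on $f$), we obtain
\begin{align}
 S_\tau[f+\kappa_\ell^-(M-f)]&\ge S_\tau[f+h(M-f)]-M\eta-\tfrac12\tau
 \ge S_\tau[f+h(M-f)]-\tau,\label{eq-stripe-low}\\
 S_\tau\kappa_\ell^+&\le S_\tau h+\eta+\tau\eps'\le3\tau\eps'=\frac\eps N,\label{eq-stripe-up}
\end{align}
where \eqref{eq-flat} was used in the last line.

\smallskip
\emph{Step 5. The grid and the function $V$.}
Let $V=0$ for $t\le t_0$ and $V=V_*$ for $t_0<t\le T_0$. Assume that $V$ has been defined
up to time $T_i$, $i<N$, and that $f_i=V(\cdot,T_i)$ satisfies the assumptions of Step~3.
This is so for $i=0$. Choose $\ell_i$ so that \eqref{eq-stripe-low} with $f=f_i$ and
\eqref{eq-stripe-up} hold, and put
\[
 V(\cdot,t)=S_{t-T_i}[f_i+\kappa^-_{\ell_i}(M-f_i)]\quad\text{for }T_i<t\le T_{i+1}.
\]
Then $V_*\le V\le M$. By \eqref{eq-steep} and \eqref{eq-stripe-low},
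$V(\cdot,T_{i+1})\ge b_{i+1}+\Phi$, so the induction continues. For $i=N-1$ we use the
formula for all $t>T_i$. Let
\[
 K=\bigcup_{i=0}^{N-1}Y_{\ell_i}\times\{T_i\}.
\]
The function $V$ is continuous outside $Z\cup K$, and is a solution there by
Lemma~\ref{lem-paste} applied to $\pm V$. As $V(\cdot,T')\ge M-2\eps+\Phi$, part (b)
follows from Lemma~\ref{lem-power}.

If $|x_0|\ge3\rho$, then $w(x,t)=v_A(x-x_0,t-t_0)\ge M$ for $|x|\le2\rho$ and $t\ge t_0$. So
the inequality $V\le w$ survives each jump of $V$, and it is preserved between the jumps by
Lemma~\ref{lem-power}. Evaluating it at $x_0$ gives (c).

\smallskip
\emph{Step 6. The function $W$.}
Let $W_*=0$ for $t\le T$, $W_*=\eps$ for $t>T'$, and
\[
 W_*(\cdot,t)=\frac{i\eps}N+S_{t-T_i}\kappa^+_{\ell_i}\quad\text{for }T_i<t\le T_{i+1},
 \quad i=0,\dots,N-1 .
\]
By \eqref{eq-stripe-up}, $W_*$ only jumps upwards, so it is a supersolution by
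Lemma~\ref{lem-paste}. Since $\kappa^+_{\ell_i}=1$ on $Y_{\ell_i}$, the function
$W(x,t)=W_*(x,t+\delta)$ satisfies (a) for sufficiently small $\delta>0$.
\end{proof}

\begin{remark}
It is not essential that grids are flat. The set $\{W>\frac12\}$ is open, so $K$ can be
enlarged to a finite union of closed space-time boxes without affecting (a)--(c).
\end{remark}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-soda}}\label{sect-pf}

Throughout this section $n\ge2$ and $q\ne p$. For $j=1,2,\dots$, let
\[
 \eps_j=2^{-j-2},\qquad\rho_j=\frac1{8j},\qquad A_j=j\rho_j^{-q'}\qquad\text{and}\qquad
 c_j=\frac{\eps_j}{4^q\Lambda j^{q-1}},
\]
and fix $0<\delta_j<\rho_j$ with $A_j\delta_j^{q'}+\Lambda A_j^{q-1}\delta_j\le\eps_j$. Both
theorems are deduced from the following result.

\begin{prop}\label{prop-union}
Let $Z_j=\overline{B(z_j,r_j)}\times\{-s_j\}$, where $|z_j|<\delta_j$ and
$0<r_j,s_j<\delta_j$. Let $I_j$ be a nonempty open interval such that
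\begin{equation}\label{eq-Ij}
 \overline{I_j}\subset(-s_j,-s_{j+1})\quad\text{and}\quad s_j+\sup I_j\le c_jr_j^q .
\end{equation}
Then there are grids $K_j\subset B(0,1/j)\times I_j$ such that $K=\bigcup_jK_j$ is a thin
obstacle, while $(0,0)$ is regular with respect to every open set
$\Theta\subset Q\setminus\bigcup_j(Z_j\cup K_j)$ with $(0,0)\in\partial\Theta$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop-grid} with $M=j$, $\eps=\eps_j$, $z=z_j$, $r=r_j$, $\rho=\rho_j$,
$t_0=-s_j$ and $(t_1,t_2)=I_j$. Condition \eqref{eq-hot} holds by \eqref{eq-Ij}. We obtain
$K_j$, $W_j$ and $V_j$.

The set $K$ is relatively closed in $Q$ and has no interior points, so it is an obstacle.
The sum $W=\sum_jW_j$ is locally finite in $Q$, and locally at most one of its terms is
nonconstant. Hence $W$ is a supersolution. It exceeds $\frac12$ on $K$, and
$W(0,-s_j)=\sum_{i<j}\eps_i\le\frac14$. By Lemma~\ref{lem-thin}, $K$ is thin.

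Next, $w_j=j-V_j\ge0$ is a solution in $\Theta$. By Proposition~\ref{prop-grid}(c) and the
choice of $\delta_j$, we have $w_j\ge j-1$ at all points of $\Theta$ outside
$B(0,1/j)\times(-1/j,0)$. Proposition~\ref{prop-grid}(b) gives
\[
 \limsup_{\Theta\ni\xi\to(0,0)}w_j(\xi)\le2\eps_j+v_{A_j}(z_j,s_j)\le3\eps_j\le\frac1j .
\]
Lemma~\ref{lem-reg} shows that $(0,0)$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-soda}]
Since interior points of $Q\setminus\Theta$ accumulate at the origin, we can successively
choose sets $Z_j\subset Q\setminus\Theta$ as in Proposition~\ref{prop-union}, with
$s_{j+1}<s_j$. Condition \eqref{eq-Ij} holds if $I_j$ is a short interval just to the right
of $-s_j$. The resulting set $K$ is thin and has no interior points. Thus
$(0,0)\in\partial(\Theta\setminus K)$, and it is regular with respect to $\Theta\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
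We alternate between the sets $Z_j$ and the grids, leaving such long gaps that no
$\gamma_k$ can see two of them.

\smallskip
\emph{Step 1. Choice of scales.}
For $m=2j-1$ and $m=2j$, let $R_m=\max\{2^{m+2}\Lambda,1/c_j\}$. We shall choose numbers
$\tau_m>0$ with $\tau_{m+1}<\tau_m/4$. Put $d_m=(R_m\tau_m)^{1/q}$ and
\[
 \Sigma_m=\{(x,t):|x|\le3d_m\text{ and }-\tau_m<t<-\tau_m/4\}.
\]
In $\Sigma_m$ we have $|x|^q\le4\cdot3^qR_m(-t)$. Hence, for given $m$ and $\delta$, we have
$\Sigma_m\subset P_\delta$ whenever $\tau_m$ is small enough.

Let $k_0=0$. Once $\tau_m$ has been chosen, Definition~\ref{def-test}(a) provides
$k_m>k_{m-1}$ such that
\begin{equation}\label{eq-blind}
 \gamma_k(E)\text{ depends only on }E\cap\{t>-\tau_m/4\}\quad\text{when }k>k_m .
\end{equation}
Then choose $\delta_m'>0$, decreasing in $m$, such that Definition~\ref{def-test}(b) holds
with $\delta=\delta'_m$ and $\eps=2^{-k}$ for all $k\le k_m$. Finally, take $\tau_{m+1}$ so
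small that $\Sigma_{m+1}\subset P_{\delta_m'}$ and $d_{m+1}<d_m$. In these choices we also
require that $\tau_m<\delta_j$ and $3d_m<\delta_j$ for $m=2j-1$ and $m=2j$.

\smallskip
\emph{Step 2. The obstacles.}
With $e_1=(1,0,\dots,0)$, let
\[
 Z_j=\overline{B(2d_{2j-1}e_1,d_{2j-1})}\times\{-\tau_{2j-1}/2\}\quad\text{and}\quad
 I_j=(-\tau_{2j},-\tau_{2j}/4).
\]
Condition \eqref{eq-Ij} holds because $\tau_{2j-1}\le c_jd_{2j-1}^q$. Let $K_j$ be the grids
from Proposition~\ref{prop-union}, and put
\[
 D_{2j-1}=Z_j\quad\text{and}\quad D_{2j}=\{(x,t)\in K_j:|x|<d_{2j}\},
\]
so that $D_m\subset\Sigma_m$ for all $m$. Define
\[
 E=\bigcup_{j=1}^\infty(Z_j\cup K_j),\qquad
 E'=E\setminus\bigcup_{m\text{ odd}}D_m\qquad\text{and}\qquad
 E''=E\setminus\bigcup_{m\text{ even}}D_m .
\]
These sets are obstacles, as is every set obtained from $E$ by removing some of the $D_m$.
Clearly $E=E'\cup E''$. By Proposition~\ref{prop-union}, $E'=\bigcup_jK_j$ is thin and $E$ is
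not.

To see that $E''$ is thin, let $A(t)=d_m^{-q'}$ for $-\tau_m<t\le-\tau_{m+1}$, and $A(t)=0$
for $t\le-\tau_1$. Since $A$ is nondecreasing, Lemmas~\ref{lem-paste} and~\ref{lem-power}
show that
\[
 W(x,t)=A(t)|x|^{q'}+\Lambda\int_{-1}^tA(s)^{q-1}\,ds
\]
is a supersolution in $Q$. The points of $E''$ with $-\tau_m<t\le-\tau_{m+1}$ satisfy
$|x|\ge d_m$, so $W\ge1$ on $E''$. On the axis,
\[
 W(0,t)\le\Lambda\sum_{m=1}^\infty\frac{\tau_m}{d_m^q}
 =\sum_{m=1}^\infty\frac{\Lambda}{R_m}\le\frac14 .
\]
Thus $E''$ is thin by Lemma~\ref{lem-thin}.

\smallskip
\emph{Step 3. The series.}
Let $k_{m-1}<k\le k_m$. Take $F=E''$ if $m$ is odd and $F=E'$ if $m$ is even. Then
$E\setminus F$ is the union of the $D_i$ with $i-m$ odd. Let $\widetilde E$ be obtained from
$E$ by removing only those of these $D_i$ which have $i<m$. By \eqref{eq-blind} for $m-1$, or
trivially if $m=1$, we have $\gamma_k(E)=\gamma_k(\widetilde E)$. Moreover,
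\[
 F\subset\widetilde E\quad\text{and}\quad
 \widetilde E\setminus F\subset\bigcup_{i>m}\Sigma_i\subset P_{\delta_m'} .
\]
The choice of $\delta'_m$ therefore gives
\[
 \gamma_k(E)\le C_0\gamma_k(F)+2^{-k}\le C_0\bigl(\gamma_k(E')+\gamma_k(E'')\bigr)+2^{-k}.
\]
Summing over $k$ proves \eqref{eq-sums}.

If the test characterized regularity, the right-hand side of \eqref{eq-sums} would be finite
and the left-hand side infinite, which is impossible.
\end{proof}

\begin{remark}
The function $\log|{\log(-t)}|$ in the definition of $P_\delta$ was used only to get
$\Sigma_m\subset P_\delta$. It can be replaced by any function tending to infinity as
$t\to0-$. A more slowly growing function allows more Wiener tests, and
Theorem~\ref{thm-main} remains true for them.
\end{remark}

\section{A game interpretation}\label{sect-game}

The following description is informal, and none of the proofs depend on it.

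\begin{example}
\emph{Tug-of-war with noise.} Let $q=2<p$. A token starts near $(0,0)$ and moves backwards in
time. It is pulled by two players and shaken by noise, as in \cite{MPR}. The first player
wants it to hit the obstacle and the second wants to avoid this. Roughly, the obstacle is thin
if the second player has a positive chance of avoiding it for some time.

The second player can avoid the set $Z_j$ in the proof of Theorem~\ref{thm-main}, which is far
away on its own time scale. She can also avoid the grid $K_j$, but only by spending her moves
on its fine structure. If both sets are present and she does so, her opponent is free to steer
the token towards $Z_j$. If she pulls away from $Z_j$ instead, the fine structure is
sampled according to Lebesgue measure and the token hits the grid. A Wiener series adds up the
risks one scale at a time, and so it cannot detect that the two defences are incompatible.
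\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AB} \textsc{Alvarez, O.} and \textsc{Bardi, M.}, Singular perturbations of nonlinear
degenerate parabolic PDEs: a general convergence result, \emph{Arch. Ration. Mech. Anal.}
\textbf{170} (2003), 17--61.

\bibitem{APsoda} \textsc{Avelin, B.} and \textsc{Parviainen, M.}, Regularity of soda-can domains
for the $p$-parabolic equation, Preprint, 2026, arXiv:2610.06497.

\bibitem{AP} \textsc{Avelin, B.} and \textsc{Parviainen, M.}, Wiener's criterion and resolutivity
for the $p$-parabolic equation, Preprint, 2026, arXiv:2610.26466.

\bibitem{BG} \textsc{Banerjee, A.} and \textsc{Garofalo, N.}, On the Dirichlet boundary value
problem for the normalized $p$-Laplacian evolution, \emph{Commun. Pure Appl. Anal.} \textbf{14}
(2015), 1--21.

\bibitem{BB} \textsc{Bj\"orn, A.} and \textsc{Bj\"orn, J.}, Barriers, Barenblatt solutions and
regularity of soda can domains for the heat equation and nonlinear $p$-parabolic equations,
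Preprint, 2026, arXiv:2604.27516.

\bibitem{BBGP} \textsc{Bj\"orn, A., Bj\"orn, J., Gianazza, U.} and \textsc{Parviainen, M.},
Boundary regularity for degenerate and singular parabolic equations, \emph{Calc. Var. Partial
Differential Equations} \textbf{52} (2015), 797--827.

\bibitem{BBP} \textsc{Bj\"orn, A., Bj\"orn, J.} and \textsc{Parviainen, M.}, The tusk condition
and Petrovski\u\i\ criterion for the normalized $p$-parabolic equation, arXiv:1712.06807.

\bibitem{CDN} \textsc{Cesaroni, A., Dirr, N.} and \textsc{Novaga, M.}, Homogenization of a
semilinear heat equation, \emph{J. \'Ec. polytech. Math.} \textbf{4} (2017), 633--660.

\bibitem{Evans} \textsc{Evans, L. C.}, The perturbed test function method for viscosity solutions
of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{111} (1989), 359--375.

\bibitem{EG} \textsc{Evans, L. C.} and \textsc{Gariepy, R. F.}, Wiener's criterion for the heat
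equation, \emph{Arch. Ration. Mech. Anal.} \textbf{78} (1982), 293--314.

\bibitem{Gar} \textsc{Garofalo, N.}, Wiener's criterion for generalized Kolmogorov equations,
Preprint, 2026, arXiv:2611.35592.

\bibitem{IJS} \textsc{Imbert, C., Jin, T.} and \textsc{Silvestre, L.}, H\"older gradient estimates
for a class of singular or degenerate parabolic equations, \emph{Adv. Nonlinear Anal.}
\textbf{8} (2019), 845--867.

\bibitem{JKL} \textsc{Jung, P., Kim, S.} and \textsc{Lee, S.}, Wiener-type criteria for parabolic
equations with two-sided Gaussian bounds, Preprint, 2026, arXiv:2611.31788.

\bibitem{JLM} \textsc{Juutinen, P., Lindqvist, P.} and \textsc{Manfredi, J. J.}, On the
equivalence of viscosity solutions and weak solutions for a quasi-linear equation, \emph{SIAM J.
Math. Anal.} \textbf{33} (2001), 699--717.

\bibitem{KM} \textsc{Kilpel\"ainen, T.} and \textsc{Mal\'y, J.}, The Wiener test and potential
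estimates for quasilinear elliptic equations, \emph{Acta Math.} \textbf{172} (1994), 137--161.

\bibitem{Kur} \textsc{Kurkinen, T.}, Boundary regularity for a general nonlinear parabolic
equation in non-divergence form, Preprint, 2024.

\bibitem{Lanc} \textsc{Lanconelli, E.}, Sul problema di Dirichlet per l'equazione del calore,
\emph{Ann. Mat. Pura Appl.} \textbf{97} (1973), 83--114.

\bibitem{Landis} \textsc{Landis, E. M.}, Necessary and sufficient conditions for the regularity of
a boundary point for the Dirichlet problem for the heat equation, \emph{Dokl. Akad. Nauk SSSR}
\textbf{185} (1969), 517--520 (Russian).

\bibitem{LMW} \textsc{Llorente, J. G., Manfredi, J. J.} and \textsc{Wu, J.-M.}, $p$-harmonic
measure is not additive on null sets, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{4}
(2005), 357--373.

\bibitem{MPR} \textsc{Manfredi, J. J., Parviainen, M.} and \textsc{Rossi, J. D.}, An asymptotic
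mean value characterization for a class of nonlinear parabolic equations related to tug-of-war
games, \emph{SIAM J. Math. Anal.} \textbf{42} (2010), 2058--2081.

\bibitem{Mazya} \textsc{Maz'ya, V. G.}, On the continuity at a boundary point of solutions of
quasi-linear elliptic equations, \emph{Vestnik Leningrad. Univ.} \textbf{25}:13 (1970), 42--55
(Russian).

\bibitem{OS} \textsc{Ohnuma, M.} and \textsc{Sato, K.}, Singular degenerate parabolic equations
with applications to the $p$-Laplace diffusion equation, \emph{Comm. Partial Differential
Equations} \textbf{22} (1997), 381--411.

\bibitem{Wolff} \textsc{Wolff, T. H.}, Gap series constructions for the $p$-Laplacian, \emph{J.
Anal. Math.} \textbf{102} (2007), 371--394.

\end{thebibliography}

\end{document}
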